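\documentclass[11pt,leqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\pref}[1]{(\ref{#1})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wto}{\rightharpoonup}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\blacksquare$\par\vspace{3mm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{\Large\bf Hermitian Dolbeault operators and the Dirac spectrum in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that on a compact K\"ahler spin manifold the Dolbeault operator of a Hermitian metric is a limit of Dirac operators of K\"ahler metrics in a given class iff the volume of the metric does not exceed that of the class. We then determine all restrictions on the small eigenvalues. In complex dimension at least two, any finite part of the non-zero Dirac spectrum can be prescribed in any K\"ahler class, with multiplicities and degree by degree, subject only to Serre duality. The same holds for the Dolbeault operator on every compact complex spin manifold of dimension at least two.
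\end{abstract}

\section{Introduction}

Kirchberg showed in \cite{K1,K2} that the eigenvalues of the Dirac operator $D$ of a compact K\"ahler spin manifold $M$ of complex dimension $m$ and positive scalar curvature $s$ obey
\begin{equation}\label{kir}
\lambda^2\ge\frac{m+1}{4m}\min_M s\quad(m\mbox{ odd}),\qquad
\lambda^2\ge\frac{m}{4(m-1)}\min_M s\quad(m\mbox{ even}).
\end{equation}
Here $D$ is an object of complex geometry. By Hitchin \cite{Hit}, the spin structure is a holomorphic square root $S$ of the canonical bundle $K$, and $D$ is the Dolbeault operator $\Box=\sqrt2(\db+\db^*)$ of $S$.

The operator $\Box$ makes sense for every Hermitian metric. Alexandrov, Grantcharov and Ivanov \cite{AGI} proved that on a compact Hermitian spin surface of positive conformal scalar curvature $k$ its eigenvalues satisfy
\begin{equation}\label{agi}
\lambda^2\ge\tfrac12\min_M k.
\end{equation}
Alexandrov \cite{A} showed that equality can occur only on ruled surfaces and Hopf surfaces, and listed the ruled ones.

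Two basic questions lie behind these results. How are the Dolbeault operators of non-K\"ahler metrics related to the Dirac operators of K\"ahler metrics? And what do the complex structure and the K\"ahler class themselves impose on the small eigenvalues?

Some rigidity might be expected, since a metric in a K\"ahler class depends on a single function. For $m=1$ such a class consists of conformal metrics of fixed area, and the first positive Dirac eigenvalue has a positive lower bound on it \cite{Lo,Ba,Am}, although no upper bound \cite{AJ}. In all dimensions each eigenvalue of the scalar Laplacian is bounded above on a K\"ahler class, by the work of Bourguignon--Li--Yau \cite{BLY}, Kokarev \cite{Ko} and Yuan \cite{Yu}. If all Riemannian metrics are allowed, then in real dimension at least three Colin de Verdi\`ere \cite{CdV} prescribed any finite part of the Laplace spectrum. Dahl \cite{Da} prescribed finitely many simple Dirac eigenvalues and conjectured that multiplicities can be prescribed too (see also \cite{No}). His construction uses surgery and does not respect a complex structure.

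In this paper we answer both questions. In section 2 we describe the spectrum of $\Box$ by a bilinear form which does not depend on the metric, and we define convergence of Dolbeault operators. It requires convergence of all eigenvalues and of the norms of the minimal solutions of the $\db$-equation.

In section 3 we prove that {\it the Dolbeault operator of a Hermitian metric $h$ is a limit of Dirac operators of K\"ahler metrics in the class of $g$ iff $\vol(h)\le\vol(g)$} (Theorem~\ref{main1}). Thus, up to scale, every Hermitian Dolbeault operator on a K\"ahler manifold arises from every K\"ahler class.

In section 4 we construct Hermitian metrics whose small eigenvalues are governed by given matrices. In section 5 we deduce that {\it for $m\ge2$ any finite part of the non-zero spectrum of $\Box$ which is compatible with Serre duality is realized, exactly and with multiplicities, by a metric $g+\ii\partial\db\varphi$} (Theorem~\ref{main2}). Here $g$ is any Hermitian metric and $\varphi$ can be taken $C^1$-small. For K\"ahler $g$ this is the analogue of Dahl's conjecture inside a single K\"ahler class (Corollary~\ref{cor}). In particular, neither B\"ar's lower bound nor the upper bound of Bourguignon--Li--Yau has a counterpart for the Dirac operator when $m\ge2$.

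Several of the tools come from other subjects. The description of the spectrum is the Dolbeault version of the one used by Dodziuk \cite{Do} for the Hodge Laplacian. The auxiliary convergence in section 2 is a form of the $H$-convergence of Murat and Tartar \cite{T} (see \cite{W} for complexes), and Lemma~\ref{lam} is an instance of their formula for laminates. The iteration in Proposition~\ref{nash} is modelled on Nash \cite{N}. The passage from approximate to exact multiple eigenvalues by a fixed point argument is Colin de Verdi\`ere's method.

\section{Preliminaries}

Throughout, $M$ is a compact connected complex manifold of dimension $m$, $S$ is a holomorphic line bundle with $S^2=K$, and $g$ is a smooth Hermitian metric. We identify a Hermitian metric with its positive $(1,1)$-form. In the constructions we also use {\it rough metrics}, i.e., measurable real $(1,1)$-forms $h$ with $C^{-1}g\le h\le Cg$ for some $C$. A set of rough metrics is {\it bounded} if one $C$ serves for all of them.

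Let $h=\ii\sum e^j\wedge\bar e^j$ at a point and let $\sigma^2=e^1\wedge\dots\wedge e^m$. The spinors $\bar e^I\otimes\sigma$, $I\subset\{1,\dots,m\}$, form an orthonormal basis of $\Lambda^{0,\bullet}M\otimes S$. If $h'=\ii\sum a_j^2e^j\wedge\bar e^j$ with $a_j>0$, and $\psi=\sum\psi_I\bar e^I\otimes\sigma$, then
\begin{equation}\label{w}
|\psi|^2_{h'}\,dv_{h'}=\sum_I w_I|\psi_I|^2\,dv_h,\qquad
w_I=\prod_{j\notin I}a_j\prod_{j\in I}a_j^{-1}.
\end{equation}

Let $\cL^p$ be the space of $L^2$-sections of $\Lambda^{0,p}M\otimes S$, and let $B^p\subset Z^p\subset\cL^p$ be the range and the kernel of $\db$, taken in the sense of distributions. These spaces do not depend on the metric. By Hodge theory $B^p$ and $Z^p$ are closed and their smooth elements are dense in them. Since $S^2=K$, there is a bilinear pairing
$$[\psi,\beta]=\int_M\psi\wedge\beta,\qquad\psi\in\cL^p,\quad\beta\in\cL^{m-p}.$$
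For every rough metric it identifies $\cL^p$ isometrically with the dual of $\cL^{m-p}$. By Serre duality the annihilator of $B^{m-p}$ is $Z^p$. Hence
\begin{equation}\label{q}
q_h(\psi):=\inf_{\zeta\in Z^p}\|\psi+\zeta\|_h
=\sup\{|[\psi,\beta]|:\beta\in B^{m-p},\ \|\beta\|_h\le1\}.
\end{equation}

Let $h$ be smooth. The kernel of $\Box_h$ is isomorphic to $H^\bullet(M,\mathcal O(S))$. With the inverse taken on its orthogonal complement, $q_h(\psi)=\sqrt2\,\|\Box_h^{-1}\db\psi\|_h$ for smooth $\psi$. For $0\le r\le m-1$ denote by
$$0<\lambda_{r,1}(h)\le\lambda_{r,2}(h)\le\dots$$
the square roots of the eigenvalues of $\Box_h^2$ on $(Z^r)^\perp\subset\cL^r$, repeated according to complex multiplicity. An eigenform $\psi$ with eigenvalue $\lambda^2$ gives the eigenspinors $\psi\pm\lambda^{-1}\Box_h\psi$. So the non-zero spectrum of $\Box_h$ consists of the numbers $\pm\lambda_{r,j}(h)$.

Define the {\it linking form}
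$$\ell_r:B^{r+1}\times B^{m-r}\longrightarrow\C,\qquad\ell_r(\db\psi,\beta')=[\psi,\beta'].$$
It does not depend on the metric. By \pref{q} the norm of $\ell_r(\db\psi,\cdot)$ is $q_h(\psi)$. Thus $\ell_r$ is a compact bilinear form, and {\it its singular values with respect to $h$ are $\sqrt2/\lambda_{r,j}(h)$}. We use this as the definition of $\lambda_{r,j}(h)$ for rough $h$. Stokes' theorem gives
$$\ell_r(\beta,\beta')=(-1)^{(r+1)(m-r)}\ell_{m-1-r}(\beta',\beta).$$
In particular, for $m=2r+1$ the form $\ell_r$ is symmetric if $m\equiv3$ and skew-symmetric if $m\equiv1\pmod4$. So Serre duality imposes two restrictions:
\begin{itemize}
\item[(S1)] $\lambda_{r,j}=\lambda_{m-1-r,j}$.
\item[(S2)] If $m\equiv1\pmod4$ and $r=\frac{m-1}2$, then each value occurs in the sequence $(\lambda_{r,j})_j$ an even number of times.
\end{itemize}

\noindent{\bf Definition.} For smooth metrics $h_n$, $h$ we write $\Box_{h_n}\to\Box_h$ if $\lambda_{r,j}(h_n)\to\lambda_{r,j}(h)$ for all $r,j$, and $\|\Box_{h_n}^{-1}\beta\|_{h_n}\to\|\Box_h^{-1}\beta\|_h$ for every smooth $\db$-exact spinor $\beta$.

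\vspace{3mm}
The first condition gives norm resolvent convergence once the $L^2$-spaces are identified by matching eigenbases. The second one ties the convergence to the manifold $M$.

We need also an auxiliary notion. For rough metrics write $h_n\wto h$ if the sequence is bounded and $q_{h_n}(\psi)\to q_h(\psi)$ for all $p$ and all $\psi\in\cL^p$. It is enough to check this for smooth $\psi$. It is not affected by perturbations of $h_n$ which tend to zero uniformly.

\begin{lem}\label{cont}
Let $h_n\wto h$. Then the Gram matrix of any finite set of bounded functionals on $B^p$, and each singular value of any compact bilinear form on $B^p\times B^{p'}$, computed with $h_n$, converge to those computed with $h$.
\end{lem}

\begin{pf}
Every bounded functional is of the form $[\psi,\cdot]$ and has norm $q_h(\psi)$. Polarization gives the first claim. The singular values of a form $\sum u_j\otimes u_j'$ of finite rank are continuous functions of the Gram matrices of $(u_j)$ and $(u'_j)$. A compact form is a norm limit of such forms, uniformly in $n$ because $(h_n)$ is bounded.
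\end{pf}

\begin{lem}\label{crit}
Let $(h_n)$ be bounded and let $h$ be a rough metric. Suppose that for all $p$, all smooth $\psi\in\cL^p$ and all $\eps>0$ there are $\gamma_n\in B^p$, tending weakly to zero, with
$$\limsup\|\psi+\gamma_n\|_{h_n}\le\|\psi\|_h+\eps.$$
Then $h_n\wto h$. In particular, this holds if $h_n\to h$ in measure.
\end{lem}

\begin{pf}
Applying the hypothesis to $\psi+\zeta$, with $\zeta\in Z^p$ smooth, we get $\limsup q_{h_n}(\psi)\le q_h(\psi)$. Now apply it to a smooth $\beta\in B^{m-p}$. The inequality $|[\psi,\beta+\gamma_n]|\le q_{h_n}(\psi)\|\beta+\gamma_n\|_{h_n}$ yields $|[\psi,\beta]|\le\|\beta\|_h\liminf q_{h_n}(\psi)$. So $\liminf q_{h_n}(\psi)\ge q_h(\psi)$ by \pref{q}. For the last assertion take $\gamma_n=0$.
\end{pf}

To treat multiple eigenvalues we have to carry parameters. Let $P$ be a compact metric space, possibly a point. A {\it family} is a bounded set of rough metrics $h_t$, $t\in P$, depending continuously on $t$ in the $L^\infty$-norm. A sequence of families $(h_{n,t})$ {\it converges} to $(h_t)$ if it is bounded and $h_{n,t_n}\wto h_t$ whenever $t_n\to t$. For a bounded sequence which is equicontinuous in $t$ it suffices to check this for fixed $t$. A set $\cU$ of families is {\it open} if every sequence converging to an element of $\cU$ lies eventually in $\cU$.

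\section{Oscillating metrics}

We denote by $\langle\cdot\rangle$ the mean value in a variable $\tau\in\mathbb R/\mathbb Z$.

\vspace{3mm}
\noindent{\bf Definition.} Let $U$ be an open subset of a holomorphic chart and $\xi\ne0$ a real linear function of the coordinates. Let $h$ be a rough metric which on $U$ has a smooth unitary coframe $e^1,\dots,e^m$ with $e^1=\partial\xi/|\partial\xi|_h$. Let $a,b$ be functions on $U\times\mathbb R/\mathbb Z$, bounded between positive constants, which are either smooth or step functions of $\tau$ alone. The corresponding {\it laminates} are the metrics $h_n$ equal to $h$ outside $U$ and to
$$a(x,n\xi)^2\,\ii e^1\wedge\bar e^1+b(x,n\xi)^2\,\ii e^2\wedge\bar e^2+\sum_{j\ge3}\ii e^j\wedge\bar e^j$$
at $x\in U$. For $m=1$ we put $b=1$ and keep only the first term.

\begin{lem}\label{lam}
If $\langle ab\rangle=\langle a/b\rangle=1$ on $U$, then $h_n\wto h$.
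\end{lem}

\begin{pf}
Consider the weights $w_I(x,\tau)$ from \pref{w}. If $1\notin I$, then $w_I=ab^{\pm1}$, and if $1\in I$, then $w_I^{-1}=ab^{\pm1}$. Therefore
\begin{equation}\label{mean}
\langle w_I\rangle=1\quad(1\notin I),\qquad\langle w_I^{-1}\rangle=1\quad(1\in I).
\end{equation}
For $1\in I$ the function $W_I(x,\tau)=\int_0^\tau(w_I^{-1}-1)$ is thus periodic. Given a smooth $\psi$ and $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, define the Lipschitz form
$$\eta_n=\frac{\chi}{n|\partial\xi|_h}\sum_{1\in I}W_I(x,n\xi)\,\psi_I\,\bar e^{I\setminus\{1\}}\otimes\sigma.$$
Then
$$\gamma_n:=\db\eta_n=\chi\sum_{1\in I}\big(w_I(x,n\xi)^{-1}-1\big)\psi_I\,\bar e^I\otimes\sigma+O(1/n)$$
tends weakly to zero. On the set $\{\chi=1\}$,
$$|\psi+\gamma_n|^2_{h_n}dv_{h_n}=\Big(\sum_{1\notin I}w_I|\psi_I|^2+\sum_{1\in I}w_I^{-1}|\psi_I|^2+O(1/n)\Big)dv_h,$$
with $w_I$ evaluated at $(x,n\xi)$. By \pref{mean} the integral of this over $\{\chi=1\}$ tends to that of $|\psi|_h^2dv_h$. In the limit the rest of $U$ contributes at most its measure times a constant independent of $\chi$. This can be made arbitrarily small, so Lemma~\ref{crit} applies.
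\end{pf}

Take $b=1$. The lemma says that $\Box$ sees the mean of $a$, while the weak limit of the forms $h_n$ is given by the mean of $a^2$. We use the gap between $\langle a\rangle^2$ and $\langle a^2\rangle$ to enlarge a metric without changing its Dolbeault operator much.

\begin{prop}\label{nash}
Let $\cU$ be an open set of families containing a family with $h_t\le\theta g$, where $\theta<1$. Then $\cU$ contains a family of smooth metrics $g+\ii\partial\db\varphi_t$, with $\sup_t\|\varphi_t\|_{C^1}$ as small as we wish.
\end{prop}

\begin{pf}
Mollify $h_t$ in charts, using a fixed partition of unity. By Lemma~\ref{crit} the resulting families converge to $(h_t)$. So we may assume that $h_t<g$ is smooth and depends continuously on $t$ in the $C^\infty$-topology. All data below depend on $t$ in this way, and we drop $t$ from the notation.

Every positive definite Hermitian matrix has a neighbourhood whose elements are linear combinations, with positive coefficients, of a fixed basis consisting of non-negative matrices of rank one. A partition of unity by squares on $M\times P$ therefore gives
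\begin{equation}\label{dec}
g=h+\sum_{j=1}^Nc_j^2\,\ii\partial\xi_j\wedge\db\xi_j,
\end{equation}
where $c_j$ is smooth and supported in a fixed compact subset of a coordinate ball, and $\xi_j$ is real linear on that ball. We argue by induction on $N$, allowing also $g$ to depend on $t$. For $N=0$ there is nothing to prove.

Put $c=c_N$, $\xi=\xi_N$, $\gamma=c|\partial\xi|_h$. Choose a smooth periodic function $f(\tau)$ with $\langle f\rangle=0$, $\langle f^2\rangle=1$ and $f\sup\gamma\ge-\frac12$. A tall narrow bump minus a small constant will do. Then $a=1+\gamma f\ge\frac12$ satisfies $\langle a\rangle=1$ and $\langle a^2\rangle=1+\gamma^2$. Hence there is a unique function $\Phi(x,\tau)$, periodic in $\tau$, with
$$|\partial\xi|_h^2\,\Phi_{\tau\tau}=a^2-1-\gamma^2,\qquad\langle\Phi\rangle=0.$$
It is smooth and vanishes where $c=0$. The functions $\varphi_n=n^{-2}\Phi(x,n\xi)$ tend to zero in $C^1$, and
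$$h_n:=h+c^2\,\ii\partial\xi\wedge\db\xi+\ii\partial\db\varphi_n
=h+\big(a(x,n\xi)^2-1\big)\,\ii e^1\wedge\bar e^1+O(1/n)$$
uniformly in $t$. Up to the last term these are laminates with $b=1$, equicontinuous in $t$. By Lemma~\ref{lam}, for large $n$ the forms $h_n$ are positive and their family belongs to $\cU$. Fix such an $n$. The pair $g+\ii\partial\db\varphi_n$, $h_n$ satisfies \pref{dec} with $N-1$ terms, and the induction hypothesis finishes the proof.
\end{pf}

Laminates with constant $a$ allow us to replace the inequality between metrics by an inequality between volume forms.

\begin{prop}\label{det}
Let $h$ be smooth with $dv_h\le dv_g$. Then every open set $\cU$ of rough metrics containing $h$ contains a metric $h'\le\theta g$ with $\theta<1$.
\end{prop}

\begin{pf}
After multiplying $h$ by a constant close to $1$, we have $dv_h<\theta^{2m}dv_g$ for some $\theta<1$. Around any point choose coordinates in which, at that point,
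$$\theta^2g=g_0:=\ii\sum dz_j\wedge d\bar z_j,\qquad h=\ii\sum\mu_j\,dz_j\wedge d\bar z_j.$$
Then $\prod\mu_j<1$, and $g_0\le\theta g$ nearby. Partition $M$, up to a null set, into finitely many open sets, each lying in a small neighbourhood of this kind, and freeze the coefficients of $h$ on each of them. If the neighbourhoods are small enough, the new metric is in $\cU$. It remains to apply the following claim to the pieces one after the other.

{\it Suppose that a metric in $\cU$ has constant diagonal coefficients $\mu_j$ with $\prod\mu_j<1$ on an open subset $U$ of a chart. Then it can be changed on $U$ alone so that it stays in $\cU$ and is at most $g_0$ almost everywhere on $U$.}

We use induction on the number of $\mu_j$ different from $1$. If all $\mu_j\le1$, we are done. Otherwise we may assume $\mu_1>1>\mu_2$. Put $c=\sqrt{\mu_1}$ and choose $b_2>c$ with $b_2^2\mu_2\cdots\mu_m<1$. For $0<b_1<c$ let $b(\tau)$ be a step function with values $b_1,b_2$ and mean $c$. The mean of $1/b$ tends to $1/c<c$ as $b_1\to c$, and to $\infty$ as $b_1\to0$. So we can arrange $\langle b\rangle=\langle1/b\rangle=c$.

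With $a=1/c$ and $\xi=\mathrm{Re}\,z_1$, Lemma~\ref{lam} shows that some laminate is in $\cU$. It divides $U$, up to a null set, into two open sets on which the coefficients are $(1,b_l^2\mu_2,\mu_3,\dots,\mu_m)$, $l=1,2$. Both products are less than $1$, and fewer coefficients differ from $1$. Apply the induction hypothesis to the two sets in turn.
\end{pf}

We can now identify the Hermitian limits of a K\"ahler class.

\begin{theo}\label{main1}
Let $(M,g)$ be a compact connected K\"ahler spin manifold and let $h$ be a smooth Hermitian metric on $M$. There are K\"ahler metrics $g_n$ in the class of $g$ with $D_{g_n}\to\Box_h$ iff $\vol(h)\le\vol(g)$.
\end{theo}

\begin{pf}
Let $\vol(h)\le\vol(g)$. By Yau's theorem \cite{Y}, every smooth volume form of total mass $\vol(g)$ is the volume form of a K\"ahler metric in the class of $g$. So we may assume $dv_h\le dv_g$. Let $\cU_n$ be the set of rough metrics $h'$ with
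$$\max_{r,\ j\le n}|\lambda_{r,j}(h')-\lambda_{r,j}(h)|<\frac1n,\qquad
\sup_{\|\psi\|_{C^1}\le1}|q_{h'}(\psi)-q_h(\psi)|<\frac1n.$$
It contains $h$. It is open by Lemma~\ref{cont} and because the unit ball of $C^1$ is precompact in $L^2$. By Propositions~\ref{det} and \ref{nash} it contains a metric $g_n=g+\ii\partial\db\varphi_n$. Then $D_{g_n}=\Box_{g_n}\to\Box_h$.

Conversely, let $D_{g_n}\to\Box_h$ and write $dv_{g_n}=\vartheta_n^2\,dv_h$, $\vartheta_n>0$. A subsequence of $\vartheta_n$ converges weakly in $L^2$ to some $\vartheta$ with $\int\vartheta^2dv_h\le\vol(g)$. For a smooth section $\psi$ of $S$, formula \pref{w} gives $q_{g_n}(\psi)^2\le\int\vartheta_n|\psi|_h^2dv_h$. Hence
$$q_h(\psi)^2\le\int_M\vartheta|\psi|_h^2\,dv_h.$$
Let $\psi$ be supported in a chart and apply this to $e^{\ii n\xi}\psi$, with $\xi\ne0$ real linear. These sections tend weakly to zero and $Z^0$ is finite-dimensional, so $q_h(e^{\ii n\xi}\psi)\to\|\psi\|_h$. It follows that $\vartheta\ge1$ almost everywhere, whence $\vol(h)\le\vol(g)$.
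\end{pf}

The same proof shows that if $g$ is any Hermitian metric and $dv_h\le dv_g$, then $\Box_{g+\ii\partial\db\varphi_n}\to\Box_h$ for some $\varphi_n$ tending to zero in $C^1$.

\section{Degenerating metrics}

From now on $m\ge2$. Fix integers $N_r\ge0$ for $0\le r\le\frac{m-1}2$. Let $\cM_r$ be the space of complex $N_r\times N_r$ matrices, regarded as bilinear forms. If $r=\frac{m-1}2$, we admit only symmetric matrices for odd $r$ and only skew-symmetric ones for even $r$. Let $P$ be a compact subset of $\prod\cM_r$, with elements $T=(T_r)$. Note that each $p\in\{1,\dots,m\}$ belongs to $\{r+1,m-r\}$ for exactly one $r\le\frac{m-1}2$.

\vspace{3mm}
\noindent{\bf Definition.} Let $X^p\subset B^p$ be closed subspaces with Hilbert norms depending on $T\in P$. They {\it represent $P$ within $\eps$} if there are bounded linear maps $u_T^p:\cL^p\to\C^{N_r}$, $p\in\{r+1,m-r\}$, norm continuous in $T$, such that on the spaces $X^p$
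\begin{equation}\label{rep}
\sup_T\|u_T^p(u_T^p)^*-1\|<\eps,\qquad
\sup_T\big\|\ell_r-T_r(u_T^{r+1}\,\cdot\,,u_T^{m-r}\,\cdot\,)\big\|<\eps
\end{equation}
for all $p$ and $r$. We denote by $\cU_\eps$ the set of families $(h_T)_{T\in P}$ for which the full spaces $B^p$, with the norms of $h_T$, represent $P$ within $\eps$.

\vspace{3mm}
The matrix $u_T^p(u_T^p)^*$ is the Gram matrix of the components of $u_T^p$. So Lemma~\ref{cont} and the compactness of $P$ show that $\cU_\eps$ is open. Our aim is to find in $\cU_\eps$ a family to which Proposition~\ref{nash} applies. We first reduce this to a problem about very special forms.

A {\it system} consists of finitely many open sets $U_i\subset M$ with disjoint closures, smooth subbundles $E_i\subset\Lambda^{1,0}M$ of rank $p_i\ge1$ defined near $\overline{U_i}$, and positive continuous functions $W_i$ on $\overline{U_i}\times P$. Its space $H^p$ consists of those $\beta\in B^p$ which take values in the line bundle $\Lambda^p\bar E_i\otimes S$ on each $U_i$ with $p_i=p$, and vanish elsewhere. It carries the norms
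$$\|\beta\|_T^2=\sum_i\int_{U_i}W_i(\cdot,T)\,|\beta|_g^2\,dv_g.$$

\begin{lem}\label{deg}
If the spaces $H^p$ of a system represent $P$ within $\eps$, then $\cU_\eps$ contains a family with $h_T\le\frac12g$.
\end{lem}

\begin{pf}
On $U_i$ use local $g$-unitary coframes in which $e^1,\dots,e^{p_i}$ span $E_i$. For small $\delta>0$ put $a=(\delta W_i)^{-1/m}$ and
$$g_{\delta,T}=a^2\sum_{j\le p_i}\ii e^j\wedge\bar e^j+a^{-2}\sum_{j>p_i}\ii e^j\wedge\bar e^j\quad\mbox{on }U_i.$$
Elsewhere put $g_{\delta,T}=g$. In \pref{w} the index set $\{1,\dots,p_i\}$ has weight $a^{-m}=\delta W_i$, and all other weights are at least $a^2\delta W_i$. Write $\beta=\beta_0+\beta_1$, where $\beta_0$ is the pointwise orthogonal projection to $\Lambda^{p_i}\bar E_i\otimes S$ on $U_i$, and is zero outside these sets. Then
$$\|\beta\|_{\delta,T}^2:=\delta^{-1}\|\beta\|^2_{g_{\delta,T}}\ge\|\beta_0\|_T^2+c\,\delta^{-2/m}\|\beta_1\|_g^2$$
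with $c>0$ independent of $\delta$ and $T$. Equality holds if $\beta_1=0$.

Let $\delta_n\to0$ and $T_n\to T$. Any sequence in $B^p$ with $\|\beta_n\|_{\delta_n,T_n}\le1$ has a subsequence converging weakly to some $\beta\in H^p$ with $\|\beta\|_T\le1$. On $H^p$ itself the norms $\|\cdot\|_{\delta_n,T_n}$ tend to $\|\cdot\|_T$. Bounded functionals and compact bilinear forms are sequentially weakly continuous. Hence their norms with respect to $\|\cdot\|_{\delta_n,T_n}$ tend to the norms of their restrictions to the spaces $H^p$. By polarization and the compactness of $P$, \pref{rep} holds on the full spaces $(B^p,\|\cdot\|_{\delta,T})$ for all small $\delta$.

Now put $h_T=\delta^2g_{\delta,T}$. By \pref{w},
$$\|\beta\|_{h_T}=\delta^{\frac{m+1}2-p}\,\|\beta\|_{\delta,T},\qquad\beta\in B^p.$$
The factors for $p=r+1$ and $p=m-r$ have product $1$. So, after multiplying $u_T^p$ by $\delta^{\frac{m+1}2-p}$, we get \pref{rep} for $h_T$. Finally, $h_T\le C\delta^{2-2/m}g$, and the exponent is positive because $m\ge2$.
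\end{pf}

The sets $U_i$ will be built from shells. On $\C^*\times\C^n$, $n\ge1$, with coordinates $v=(z,y)$, let
$$\rho=\big(\log^2|z|+|y|^2\big)^{1/2},\qquad A_R=\{R<\rho<R+1\}.$$
The argument of $z$ and polar coordinates for $(\log|z|,y)$ identify $A_R$ with $S^1\times S^{2n}\times(R,R+1)$. Let $\nu$ be the product of the standard probability measures on the three factors. The next lemma says that, seen from deep inside, a closed form on a large shell is described by one number.

\begin{lem}\label{shell}
Let $f\in L^2(A_R)$ and suppose that $f\,\db\rho$, extended by zero, is $\db$-closed. Then $-f\,\db\rho=\db F$, where $F$ is of Sobolev class $W^{1,2}$, vanishes for $\rho>R+1$ and is holomorphic for $\rho<R$. For fixed $R_0$ and large $R$,
\begin{equation}\label{const}
\sup_{\rho\le R_0}\Big|F-\int f\,d\nu\Big|\le\frac CR\,\|f\|_{L^2(\nu)},\qquad C=C(n,R_0).
\end{equation}
\end{lem}

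\begin{pf}
A closed $(0,1)$-form with compact support in $\C^{n+1}$, $n\ge1$, has a unique primitive $F$ with compact support (\cite[Theorem 2.3.1]{Ho} and mollification). Its gradient is bounded in $L^2$ by a constant times $\|\db F\|_{L^2}$. The complement of $\{\rho\le R+1\}$ in $\C^{n+1}$ is connected and unbounded, so $F$ vanishes there. On $\{\rho<R\}$ there is a Laurent expansion $F=\sum c_\alpha v^\alpha$, $\alpha\in\mathbb Z\times\mathbb N_0^n$.

On $\{y_1\cdots y_n\ne0\}$ let $F_\alpha$ and $f_\alpha$ be the averages of $v^{-\alpha}F$ and $v^{-\alpha}f$ under the torus rotating the coordinates. Then $\db F_\alpha=-f_\alpha\db\rho$. Since $F_\alpha$ and $\rho$ depend only on the moduli of the coordinates, this means $dF_\alpha=-f_\alpha d\rho$. We have $F_\alpha=c_\alpha$ for $\rho<R$ and $F_\alpha=0$ for $\rho>R+1$. Thus $c_\alpha=\int_R^{R+1}f_\alpha\,d\rho$ along almost every radial segment. Averaging over all segments gives $c_0=\int f\,d\nu$.

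For $\alpha\ne0$ we average only over the part of $A_R$ where $\pm\log|z|\ge\kappa\rho$ and all $|y_j|\ge\kappa\rho$. Here $\kappa=\frac1{n+2}$ and the sign is chosen so that $\pm\alpha_0\ge0$. This part is torus invariant, its measure is positive and independent of $R$, and on it $|v^\alpha|\ge(\kappa R)^{|\alpha|}$, where $|\alpha|=\sum|\alpha_j|$. Hence $|c_\alpha|\le C(\kappa R)^{-|\alpha|}\|f\|_{L^2(\nu)}$. As $|v^\alpha|\le e^{R_0|\alpha|}$ for $\rho\le R_0$, summation gives \pref{const}.
\end{pf}

\begin{prop}\label{model}
Suppose that $P$ is convex and that no entry of $T_0$ vanishes for $T\in P$. Then for every $\eps>0$ there is a system whose spaces $H^p$ represent $P$ within $\eps$.
\end{prop}

\begin{pf}
Different values of $r$ involve different degrees $p$. So we treat them separately, in disjoint coordinate balls, and write $N=N_r$, $T_r=(T_{ij})$. If $N=0$, we use no sets at all. Otherwise we work in a bounded part of $\C^m$, which we identify with a part of the coordinate ball by rescaling the coordinates. We trivialize $S$ there by a square root $\sigma_0$ of the standard holomorphic volume form of $\C^m$. The weights $W_i$ are specified by writing down the norms.

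\vspace{2mm}
\noindent{\it Step 1: the case $r=0$.} Take $n=m-1$ and fix distinct points $v_1,\dots,v_N\in\C^*\times\C^n$. By the assumptions on $P$ there are polynomials $Q_i$ of bounded degree, continuous in $T$, with $e^{Q_i(v_j)}=T_{ij}$.

In degree $1$ we use the sets $U_i=A_{R+2i}$, $1\le i\le N$, with $E_i=\C\,\partial\rho$. For $\beta\in H^1$ write $\beta=-f_ie^{Q_i}\db\rho\otimes\sigma_0$ on $U_i$, and put
$$\|\beta\|_T^2=\sum_i\|f_i\|^2_{L^2(\nu)},\qquad u_i(\beta)=\int f_i\,d\nu.$$
Here and in Step 3 the functionals are extended to $\cL^p$ by first projecting pointwise to $\Lambda^p\bar E_i\otimes S$. The closures of the $U_i$ are disjoint, so Lemma~\ref{shell} applies to each $f_i$, and $\beta=\db\big(\sum F_ie^{Q_i}\sigma_0\big)$. Arbitrary constants $f_i$ give elements of $H^1$. Hence $u=(u_1,\dots,u_N)$ satisfies $uu^*=1$.

In degree $m$ we use the balls $U_j'$ of small radius $\delta$ about $v_j$, and one more ball $U_0'$ in $\{\rho>R+2N+2\}$. Let $\nu_j$ be the normalized Lebesgue measure on $U_j'$. For $\beta'\in H^m$ write $\sigma_0\wedge\beta'=f_j'\,d\nu_j$ on $U_j'$, and put
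$$\|\beta'\|^2=\delta'\|f_0'\|^2_{L^2(\nu_0)}+\sum_{j\ge1}\|f_j'\|^2_{L^2(\nu_j)},\qquad u_j'(\beta')=\int f_j'\,d\nu_j\quad(j\ge1).$$
All $F_i$ vanish on $U_0'$. So \pref{const} gives
$$\ell_0(\beta,\beta')=\sum_{i,j\ge1}\int F_ie^{Q_i}f_j'\,d\nu_j
=\sum_{i,j}T_{ij}u_i(\beta)u_j'(\beta')+O(R^{-1}+\delta)\|\beta\|_T\|\beta'\|,$$
uniformly in $T$ and $\delta'>0$. Fix $R$ and $\delta$ so that the second inequality in \pref{rep} holds.

A form of degree $m$ is exact iff it annihilates $Z^0$. This space is finite-dimensional and restricts injectively to $U_0'$. So any constants $f_1',\dots,f_N'$ can be completed to an element of $H^m$ by an $f_0'$ which depends linearly on them and not on $\delta'$. Thus $u'$ has norm at most $1$ and has a right inverse whose norm tends to $1$ as $\delta'\to0$. Therefore $u'u'^*\to1$, which settles this case.

\vspace{2mm}
\noindent{\it Step 2: sheets for $r\ge1$.} Let $r'=m-1-r\ge r$. By a {\it sheet} of codimension $d$ we mean a polynomial map $\iota:\C^d\times\C^n\to\C^{m-1}$, $d+n=m-1$, of the variables $(x,y)$, which is a local biholomorphism along $Y=\{x=0\}$. For a collection of sheets $\iota_i$, a {\it crossing} is an ordered pair $(y,y')$ of distinct points of $\bigsqcup Y_i$ with the same image.

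If $r<r'$, write $\C^{m-1}=\C^r\times\C^{r'}$. Take $N$ affine sheets of codimension $r$ for which the images of $Y$ are distinct translates of $\C^{r'}$, and $N$ of codimension $r'$ for which they are distinct translates of $\C^r$.

If $r=r'$, start with the following thickening of Whitney's immersion:
$$\iota(x,y)=\big(y_1^2+2x_1,\ y_1^3-y_1+3x_1y_1,\ y_2,\ y_1y_2+x_2,\ \dots,\ y_r,\ y_1y_r+x_r\big).$$
Its Jacobian along $Y$ is $\pm2$. The map $\iota|_Y$ has exactly one double point, at $y=(\pm1,0,\dots,0)$, and it is transversal. Compose $\iota$ with $N$ linear automorphisms which make the tangent spaces at $\iota(0,0)=0$ pairwise transversal, and then with small generic translations. Any two of the resulting $N$ sheets, equal or not, have a crossing. By Sard's theorem all crossings are transversal and no three points of $\bigsqcup Y_i$ have the same image.

In both cases the crossings are transversal, join codimensions $r$ and $r'$, and are finite in number because the maps are polynomial. A point belongs to at most one crossing, up to order. So we can choose polynomials $\chi_i$ on $Y_i$ which take at the two points of each crossing the values $0$ and $3$, in some order.

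\vspace{2mm}
\noindent{\it Step 3: the system for $r\ge1$.} Define
$$\Phi_i(x,z,y)=\big(ze^{\chi_i(y)},\,\iota_i(x,y)\big)\in\C\times\C^{m-1},\qquad|x|\le\delta,\quad\rho(z,y)\le R+1,$$
and let $w$ be the first coordinate of the target. We take $R$ large and then $\delta$ small. Then $\Phi_i$ is a local biholomorphism near its compact domain. By compactness, if two distinct points of these domains have the same image, their $y$-coordinates are close to a crossing. Near a point of a crossing at which $\chi_i=c$, the closed shell $R\le\rho\le R+1$ is mapped into the set
\begin{equation}\label{rings}
R-\tfrac12<\big|\log|w|-c\big|<R+\tfrac32.
\end{equation}
These sets are disjoint for $c=0$ and $c=3$. Hence the $\Phi_i$ embed the closures of the sets $\{|x|<\delta\}\times A_R$, with disjoint images.

Let $U_i=\Phi_i(\{|x|<\delta\}\times A_R)$. Let $E_i$ be spanned by $\partial\rho,dx_1,\dots,dx_d$, where $d$ is the codimension of the sheet. Its rank is $r+1$ or $m-r$. Put $G_i=\exp(Q_i(y)/w)$, with polynomials $Q_i$ to be chosen in Step 4. For $\beta\in H^{d+1}$ write on $U_i$
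$$\beta=-f_iG_i\,\db\rho\wedge d\bar x\otimes\sigma_0,\qquad d\bar x=d\bar x_1\wedge\dots\wedge d\bar x_d.$$
With $\mu$ the Lebesgue measure on the ball $\Delta=\{|x|<\delta\}$, put
$$\|\beta\|_T^2=\sum_i\mu(\Delta)\int_\Delta\|f_i(x,\cdot)\|^2_{L^2(\nu)}d\mu,\qquad
u_i(\beta)=\int_\Delta\int f_i\,d\nu\,d\mu.$$
By the Cauchy--Schwarz inequality
\begin{equation}\label{cs}
\sum_i\Big(\int_\Delta\|f_i(x,\cdot)\|_{L^2(\nu)}d\mu\Big)^2\le\|\beta\|_T^2.
\end{equation}
Since $\beta$ is closed, $f_i(x,\cdot)$ satisfies the hypothesis of Lemma~\ref{shell} for almost every $x$. Let $F_i(x,\cdot)$ be the corresponding function. Then
$$\psi_i=(\Phi_i)_*(F_iG_i\,d\bar x)\otimes\sigma_0,$$
where $(\Phi_i)_*$ is the sum over preimages, is an $L^2$-primitive of the part of $\beta$ on $U_i$. The same formula shows that arbitrary constants $f_i$ give exact forms. Together with \pref{cs}, this proves that the $u_i$ are orthonormal functionals on $H^{d+1}$.

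\vspace{2mm}
\noindent{\it Step 4: the linking form for $r\ge1$.} Let $\beta\in H^{r+1}$ and $\beta'\in H^{m-r}$. We have $\ell_r(\beta,\beta')=\sum_{i,j}[\psi_i,\db\psi_j']$, which is a sum of integrals over pairs of local branches of $\Phi_i$ and $\Phi_j$. A branch paired with itself contributes nothing, because $r\ge1$ and so $d\bar x\wedge d\bar x=0$. There remains one integral for each crossing $(y,y')\in Y_i\times Y_j$.

By transversality, the functions $x$ and $x'$ of the two branches form, together with $w$, holomorphic coordinates on their overlap. In them $\sigma_0^2=\mathcal J(x,x')\,dw\wedge dx\wedge dx'$ with $\mathcal J(0,0)\ne0$. Put $A=F_iG_i$ and $A'=F_j'G_j$. The integral in question is
\begin{equation}\label{cross}
\int_{|x|,|x'|<\delta}A\,\frac{\partial A'}{\partial\bar w}\ d\bar x\wedge d\bar w\wedge d\bar x'\otimes\sigma_0^2.
\end{equation}
For almost all $(x,x')$ the functions $A$ and $A'$ are of class $W^{1,2}$ in $w$. Each is holomorphic between its two rings \pref{rings} and vanishes beyond them. Suppose that $\chi_i(y)=3$. Then $A\,\partial_{\bar w}A'$ equals $\partial_{\bar w}(AA')$ for $|w|>1$ and vanishes for $|w|<1$. If $\chi_i(y)=0$, the two regions exchange their roles. So Stokes' theorem gives, in the two cases respectively,
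\begin{equation}\label{res}
\int_\C A\,\frac{\partial A'}{\partial\bar w}\,d\bar w\wedge dw=\mp\oint_{|w|=1}F_iF_j'\,G_iG_j\,dw.
\end{equation}
On this circle $\rho$ is bounded independently of $R$ and $\delta$ on both branches, so \pref{const} applies to $F_i$ and $F_j'$. Moreover,
$$\oint_{|w|=1}G_iG_j\,dw=2\pi\ii\,\big(Q_i(y)+Q_j(y')\big)+O(\delta).$$
Integrating over $x,x'$ and using \pref{cs}, we obtain
$$\ell_r(\beta,\beta')=\sum_{i,j}\widetilde T_{ij}\,u_i(\beta)u_j(\beta')+O(R^{-1}+\delta)\|\beta\|_T\|\beta'\|_T,$$
where
$$\widetilde T_{ij}=\sum_{(y,y')}\kappa(y,y')\big(Q_i(y)+Q_j(y')\big).$$
The last sum runs over the crossings in $Y_i\times Y_j$. The constants $\kappa(y,y')$ are non-zero and independent of $R$, $\delta$ and the $Q_i$. The error is uniform when the $Q_i$ have bounded degrees and coefficients. If $r=r'$, exchanging $y$ and $y'$ multiplies the form $d\bar x\wedge d\bar w\wedge d\bar x'$ in \pref{cross} by $(-1)^r$ and reverses the sign in \pref{res}. Thus in this case $\kappa(y',y)=(-1)^{r+1}\kappa(y,y')$.

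Every pair $(i,j)$ has a crossing, and the values of the $Q_i$ at the finitely many points involved can be prescribed freely. Hence the linear map $(Q_i)\mapsto\widetilde T$ is onto $\cM_r$. Choose the $Q_i$ to depend linearly on $T$, with $\widetilde T=T_r$. Then \pref{rep} holds for large $R$ and small $\delta$.
\end{pf}

\section{Prescribed eigenvalues}

Combining the last two sections, we show that (S1) and (S2) are the only restrictions on a finite part of the non-zero spectrum.

\begin{theo}\label{main2}
Let $(M,g)$ be a compact connected Hermitian spin manifold of complex dimension $m\ge2$, and let $L>0$. For each $r$ with $0\le r\le\frac{m-1}2$ let
$$0<\mu_{r,1}\le\dots\le\mu_{r,N_r}\le L$$
be a finite, possibly empty, list. If $m\equiv1\pmod4$, assume that each value occurs an even number of times in the list with $r=\frac{m-1}2$. Then there is a smooth real function $\varphi$, arbitrarily small in $C^1$, such that $g_\varphi=g+\ii\partial\db\varphi$ is positive and, for all these $r$,
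$$\lambda_{r,j}(g_\varphi)=\mu_{r,j}\quad(1\le j\le N_r),\qquad\lambda_{r,N_r+1}(g_\varphi)>L.$$
\end{theo}

\begin{pf}
Choose $T_r^0\in\cM_r$ with singular values $\sqrt2/\mu_{r,j}$. In the skew-symmetric case this is possible by the parity assumption. For $r=0$ take a diagonal matrix times a unitary matrix without zero entries. Let $P$ be a closed ball about $T^0$ in $\prod\cM_r$. We take it so small that on $P$ no entry of $T_0$ vanishes and all singular values of the $T_r$ are at least some $s_0>0$.

Let $\eps>0$. By Proposition~\ref{model}, Lemma~\ref{deg} and Proposition~\ref{nash}, the open set $\cU_\eps$ contains a family $g_T=g+\ii\partial\db\varphi_T$ with $\varphi_T$ as small in $C^1$ as we wish. We show that for small $\eps$ one of the metrics $g_T$ has the required spectrum. Norms and adjoints are taken with respect to $g_T$. The symbol $o(1)$ denotes terms which tend to zero with $\eps$, uniformly in $T$ and in the choice of the family.

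Fix $r$. By \pref{rep} all singular values of $\ell_r$ after the first $N_r$ are less than $\eps$. So $\lambda_{r,N_r+1}(g_T)>L$ if $\eps<\sqrt2/L$.

Put $u=u_T^{r+1}$ and $J_0=u^*(uu^*)^{-1/2}$. This is an isometric embedding of $\C^{N_r}$ in $B^{r+1}$. Define $J_0'$ in the same way from $u_T^{m-r}$. Then
$$\ell_r=T_r(J_0^*\,\cdot\,,J_0'^*\,\cdot\,)+o(1).$$
Let $\mathcal K$ be the positive operator on $B^{r+1}$ with quadratic form $\|\ell_r(\beta,\cdot)\|^2$. It differs by $o(1)$ from a non-negative operator whose range is that of $J_0$ and whose non-zero eigenvalues are at least $s_0^2$. So for small $\eps$ its spectral projection $\Pi$ for $[s_0^2/2,\infty)$ has rank $N_r$, depends continuously on $T$, and equals $J_0J_0^*+o(1)$. Therefore
$$J=\Pi J_0(J_0^*\Pi J_0)^{-1/2}=J_0+o(1)$$
is an isometry onto the range of $\Pi$, continuous in $T$. Define $J'$ likewise, using the second argument of $\ell_r$. If $r=\frac{m-1}2$, then $J'=J$. Thus
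$$\Psi_r(T)=\ell_r(J\,\cdot\,,J'\,\cdot\,)$$
belongs to $\cM_r$, is continuous in $T$ and equals $T_r+o(1)$. Its singular values are exactly $\sqrt2/\lambda_{r,j}(g_T)$, $1\le j\le N_r$.

For small $\eps$ the map $T\mapsto T^0+T-\Psi(T)$ sends $P$ to itself. By Brouwer's theorem it has a fixed point $T$. Then $\Psi(T)=T^0$, and we take $\varphi=\varphi_T$.
\end{pf}

\begin{cor}\label{cor}
Let $M$ be a compact connected K\"ahler spin manifold of complex dimension $m\ge2$. Let $0<\mu_1<\dots<\mu_n\le L$ and let $d_1,\dots,d_n$ be positive integers, $n\ge0$. A given K\"ahler class contains a metric whose non-zero Dirac eigenvalues in $[-L,L]$ are exactly $\pm\mu_j$, each with complex multiplicity $d_j$, iff $m\equiv3\pmod4$ or all $d_j$ are even.
\end{cor}

\begin{pf}
Necessity follows from (S1) and (S2). For sufficiency apply Theorem~\ref{main2} with all lists but one empty. If $m\equiv3\pmod4$, put $d_j$ copies of $\mu_j$ in the list with $r=\frac{m-1}2$. Otherwise put $d_j/2$ copies in the list with $r=0$.
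\end{pf}

The kernel cannot be prescribed, since it is $H^\bullet(M,\mathcal O(S))$ for every Hermitian metric. The assumption $m\ge2$ cannot be dropped either: on $\C P^1$ B\"ar's inequality \cite{Ba} gives $\lambda^2\,\vol\ge4\pi$. By contrast, in the Fubini--Study class of $\C P^3$ the first positive Dirac eigenvalue takes every positive value with every multiplicity. On a spin complex surface, for instance a K3 surface or one of the ruled and Hopf surfaces of \cite{A}, the first positive eigenvalue of $\Box$ takes every positive value with every even multiplicity.

Thus estimates such as \pref{kir} and \pref{agi} cannot be replaced by bounds depending only on the K\"ahler class. In particular, for $m\ge2$ the minimum of $s$ in \pref{kir} cannot be replaced by any positive multiple of its mean value, on any spin manifold and in any class where that mean value is positive.

Our construction gives no control of the curvature. For the surfaces of \cite{AGI,A} it therefore leaves the following question:

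Which finite sequences above the bound \pref{agi} begin the positive spectrum of $\Box$ for a Hermitian metric with a given constant positive conformal scalar curvature?

\end{document}
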